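\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\bp{\noindent{\bf Proof.}\quad}
\def\endproof{\hfill$\Box$\medskip}
\def\C{{\mathfrak C}}
\def\NN{{\mathfrak N}}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\Sh{{\rm Sh}}
\def\Pos{{\rm Pos}}
\def\sa{\subseteq_a}
\def\sm{\setminus}
\def\phi{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\title{The Main Gap for $\aleph_0$-saturated models\\ under the Continuum Hypothesis}
\author{Claude}
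\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a dividing line, narrow versus wide, for superstable theories. Assuming CH, we use it to answer Shelah's question on the Main Gap for $\aleph_0$-saturated models in a countable language. If $T$ is superstable, NDOP, shallow and narrow, then each $\aleph_0$-saturated model is determined by a well-founded tree of models of size at most $\aleph_1$. Otherwise $T$ has $2^\lambda$ such models in every $\lambda\ge\aleph_2$. We also show, in ZFC, that the first three conditions alone do not suffice.
\end{abstract}

\section{Introduction}

Shelah proved the Main Gap first for the a-saturated models of a complete theory \cite{Sh131}, and then for all models of a countable theory \cite{Shc}. The $\aleph_0$-saturated models lie between these two classes, and Question~4.1(2) of \cite{Sh702} asks for a Main Gap theorem for them. For countable theories, the classical results leave open the case of a shallow superstable theory with NDOP and OTOP, and we know of no earlier work on that case. We settle it under the Continuum Hypothesis (CH). There are two steps.
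\begin{itemize}
\item Over an independent system of relatively saturated models, domination implies isolation by a type over a finite set, whether or not $T$ has OTOP. So under NDOP, every $\aleph_0$-saturated model is atomic, in this sense, over a tree of small models (Theorems~\ref{relstat} and~\ref{decomp}).
\item What the tree fails to record is the {\em shadow} of each finite tuple, that is, the set of strong types over it that the model realizes. If few shadows can occur, we call $T$ {\em narrow}, and the tree determines the model. Otherwise $T$ is {\em wide}, and shadows define linear orders (Theorems~\ref{narrow} and~\ref{wide}).
\end{itemize}
Write $I_s(\lambda,T)$ for the number of $\aleph_0$-saturated models of $T$ of size $\lambda$, up to isomorphism. The two steps combine as follows.

\medskip
\noindent{\bf Theorem~\ref{main}} {\em Assume CH, and let $T$ be countable and complete. If $T$ is superstable, NDOP, shallow and narrow, then $I_s(\aleph_\alpha,T)<\beth_{\omega_1}(|\alpha|+\aleph_0)$ for all $\alpha$. Otherwise $I_s(\lambda,T)=2^\lambda$ for all $\lambda\ge\aleph_2$.}
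\medskip

We do not know how to remove CH, which is used from Proposition~\ref{exist} onward. Thus we do not answer Shelah's question when $2^{\aleph_0}>\aleph_1$, nor for uncountable languages.

We take the theme that domination implies isolation from Bouscaren, Hart, Hrushovski and Laskowski \cite{BHHL}, and our method has a parallel in theirs. They recover a model dominated by a non-locally modular type from four independent copies of another one. This bounds the number of dominated types, and the bound yields isolation. We recover a tuple from copies of it lying in the faces of an independent system (Lemma~\ref{square}), and we turn a bound on the number of shadows into a uniqueness theorem.

We work in a monster model $\C=\C^{eq}$. Tuples are finite, $a\equiv_A b$ means $\tp(a/A)=\tp(b/A)$, and $U$ is Lascar rank. An {\em s-model} is an $\aleph_0$-saturated model, and a set is {\em small} if it has size at most $2^{\aleph_0}$. Standard definitions and the results we quote are collected in the Appendix. Section~2 gives background and an example. Section~3 proves the stationarity theorem on which the rest depends, Section~4 applies it to decompose and construct s-models, and Section~5 proves the dichotomy.

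\medskip
\centerline{\bf $T$ is countable and complete, and in Sections 3--5 it is superstable.}

\section{Historical background}

If $T$ is unsuperstable, has DOP, or is deep, then it has the maximal number of s-models in all large cardinals (Fact~\ref{many}). Otherwise it has few a-models, and if it also has NOTOP, it has few models of any kind. The usual coding from OTOP omits a type over a finite set, so it says nothing about s-models. Main Gap theorems have since been proved for sufficiently saturated models in homogeneous model theory \cite{HySh,GL}, again with NDOP and depth as the dividing lines. On the structure side, Laskowski and Ulrich \cite{LU} show that NOTOP is equivalent to the statement that $V$-dominated types are isolated.

One might therefore expect s-models to behave just like a-models. The following example, which is in the spirit of \cite{HaSh} and does not use CH, shows that they do not.

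\begin{Example}\label{ex}{\em
There are five sorts $A,B,C,H,X$, with these axioms.
\begin{enumerate}
\item $A$ and $B$ are infinite. There are non-empty predicates $U_\sigma\subseteq C$ for $\sigma\in2^{<\omega}$, with $U_\emptyset=C$ and $U_\sigma=U_{\sigma0}\sqcup U_{\sigma1}$. So each $c\in C$ has a branch $r(c)\in2^\omega$.
\item $H$ is an ${\mathbb F}_2$-vector space with subspaces $H=H_0\supset H_1\supset\cdots$, each of index $2$ in its predecessor.
\item $X$ maps onto $A\times B\times C$, and $H$ acts regularly on each fibre $X_{abc}$.
\item $E_0\supseteq E_1\supseteq\cdots$ are $H$-invariant equivalence relations on $X$. For $x\in X_{abc}$ and $x'\in X_{a'b'c'}$, the set $\{h:E_n(x,x'+h)\}$ is a coset of $H_n$ if $(a,b,r(c)|n)=(a',b',r(c')|n)$, and is empty otherwise.
\end{enumerate}
Call a model {\em rich} if every branch occurs infinitely often, $\bigcap_nH_n$ is infinite, and whenever $r(c)=r(c')$, each $x\in X_{abc}$ is related by all the $E_n$ to some $x'\in X_{abc'}$. Every $\aleph_0$-saturated model of the axioms is rich.

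A {\em frame} consists of finite sets $A_0,B_0,C_0$, a finite subspace $V\le H$, and points $x_{abc}\in X_{abc}$ over $A_0\times B_0\times C_0$ such that $E_n(x_{abc},x_{abc'})$ holds whenever $r(c)|n=r(c')|n$. The substructure it generates is determined by $|A_0|$, $|B_0|$, the branches of $C_0$, and the chain $(V\cap H_n)_n$.

Isomorphisms of frames form a back-and-forth system between any two rich models. To add an element of $A$, $B$ or $C$, choose the new points $x_{abc}$ one at a time, matching each with a point $x_{abc'}$ already chosen for which $r(c')$ agrees longest with $r(c)$. To add $h\in H\sm V$, we may assume that $h$ lies in as many $H_n$ as any element of $h+V$ does. If it lies in all of them, use richness. If $h\in H_n\sm H_{n+1}$, then $V\cap H_n=V\cap H_{n+1}$, and any element of $H_n\sm H_{n+1}$ in the other model matches $h$. An element of $X$ is added by writing it as $x_{abc}+h$. So the axioms give a complete theory $T$, whose s-models are exactly the rich models.

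Taking $X=A\times B\times C\times H$ interprets $T$ in the disjoint union of the weakly minimal structures $A,B,C,H$, so $T$ is superstable. Every type is analysable in these four sorts. Hence $T$ is non-multidimensional, and in particular it is NDOP and shallow.

Let $\Gamma={\mathbb F}_2^\omega$ and let $\Lambda\le\Gamma$ consist of the elements of finite support. Take $C=2^\omega\times\omega$ and $H=\Lambda\oplus K$ with $K$ countably infinite. Write $\bar h$ for the $\Lambda$-component of $h$, and put $H_n=\{h:\bar h|n=0\}$. Given any functions $\gamma_{ab}:2^\omega\to\Gamma$, we get a rich model by declaring $(a,b,c,h)$ and $(a,b,c',h')$ to be $E_n$-related when
$$r(c)|n=r(c')|n\quad\hbox{and}\quad(\gamma_{ab}(r(c))+\bar h)|n=(\gamma_{ab}(r(c'))+\bar h')|n.$$
Say that $(a,b)$ {\em splits} if there are $x_c\in X_{abc}$, for all $c\in C$, with $E_n(x_c,x_{c'})$ whenever $r(c)|n=r(c')|n$. This holds if $\gamma_{ab}=0$, and it implies that $\gamma_{ab}$ agrees modulo $\Lambda$ with a continuous function. There are only $2^{\aleph_0}$ continuous functions, but $2^{2^{\aleph_0}}$ functions $2^\omega\to\Gamma/\Lambda$. So some choice of $\gamma_{ab}$ does not split. Thus every bipartite graph on $A\times B$ is the splitting relation of an s-model, and $I_s(\lambda,T)=2^\lambda$ for all $\lambda\ge2^{\aleph_0}$.
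}\end{Example}

\section{Relative stationarity over independent systems}

For s-models $M\preceq N$, write $M\sa N$ if every strong type over a finite subset of $M$ that is realized in $N$ is realized in $M$. This relation is from Chapter~XI of \cite{Shc}. For $Y\subseteq X$, say that $\tp(e/X)$ is {\em anchored in $Y$} if it is the only non-forking extension of $\tp(e/Y)$ to $X$.

\begin{Definition}{\em
Let $\Pi$ be a forest, i.e., a partial order in which the predecessors of each element form a finite chain. An {\em ideal} is a finite downward closed subset of $\Pi$. An {\em index set} is a set $J$ of ideals that is closed under passing to smaller ideals. Suppose the sets $A_s$ $(s\in J)$ increase with $s$. We write $A_{J'}$, $A_{<s}$ and $A_{\not\ge s}$ for the union of the $A_t$ with $t\in J'$, $t\subsetneq s$ and $t\not\supseteq s$, respectively.
\begin{itemize}
\item $(A_s)$ is a {\em system} if $A_s\ind_{A_{<s}}A_{\not\ge s}$ for all $s$.
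\item An increasing family of subsets $a_s\subseteq A_s$ is a {\em subsystem} if $a_s\ind_{a_{<s}}A_{<s}$ for all $s$. It is {\em finite} if $a_J$ is finite.
\item An {\em s-system} is a system of s-models with $M_s\sa M_t$ for $s\subseteq t$.
\item A {\em cube} is a system indexed by all subsets of a finite set $I$. Its {\em dimension} is $|I|$, its {\em top} is $A_I$, its {\em faces} are the $A_{I\sm k}$ for $k\in I$, and its {\em boundary} is $A_{<I}$.
\end{itemize}
}\end{Definition}

If an ideal $s$ has $n$ maximal elements, then deleting them in all possible ways gives an $n$-dimensional cube with top $A_s$ and boundary $A_{<s}$. This section is devoted to the following theorem.

\begin{Theorem}\label{relstat}
Let $(M_s:s\subseteq I)$ be an s-system with top $W$ and boundary $\partial$, and let $e\in W$.
\begin{enumerate}
\item $\tp(e/\partial)$ is anchored in a finite set.
\item Let $\NN$ be a countable elementary submodel of a large $H(\chi)$, having $T$ and the system as elements, and let $P=W\cap\NN$. Then $\tp(e/\partial P)$ is anchored in $Pm$ for some finite $m\subseteq\partial$.
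\end{enumerate}
\end{Theorem}

For a-models, (1) is Conclusion~XII~3.5 of \cite{Shc}, or Hart's Relative Stationarity Lemma \cite{Hart}. The main point here is (2), in which $P$ need not be relatively saturated.

\subsection{Specializations}

In this subsection $J$ is finite. We begin with a way of copying a finite system into saturated models.

\begin{Lemma}\label{copy}
Let $a$ be a subsystem, possibly empty, of a finite system $b$. Let $J_0\subseteq J$ be an index set, let $N_s$ be $\aleph_1$-saturated models increasing with $s$, and let $X$ be finite. Suppose $f$ is an elementary map whose domain lies between $a_Jb_{J_0}$ and its algebraic closure, with $f(a_s)\subseteq N_s$ for $s\in J$ and $f(b_s)\subseteq N_s$ for $s\in J_0$. Then $f$ extends to $b_J$ so that $f(b_s)\subseteq N_s$ for all $s$, and $f(b_J)$ is independent from $X$ over the original range of $f$.
\end{Lemma}

\bp Treat the $s\in J\sm J_0$ in increasing order. Extend the current map to the algebraic closure of its domain. Realize the image of $\stp(b_s/a_sb_{<s})$ in $N_s$, independently from $X$ and the current range over $f(a_sb_{<s})$. Since $b_s\ind_{a_sb_{<s}}a_Jb_{\not\ge s}$ by Fact~\ref{systems}, the extended map is elementary.
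\endproof

Given a system $(M_s)$ of models, choose a model $N\supseteq M_J$ and an $\aleph_1$-saturated elementary extension $(N^*,(M_s^*))$ of $(N,(M_s))$, with $N^*\preceq\C$. We call $(M^*_s)$ an {\em enlargement}. By finite satisfiability, $M_s^*\ind_{M_s}N$.

\begin{Definition}{\em
Let $a$ be a finite subsystem of a system $(M_s)$ of models. Let $t$ be an ideal, and put $J_t=\{s\in J:s\subseteq t\}$. A {\em specialization of $a$ to $t$} is an elementary map $\pi$ on $a_J\cup\acl(a_{J_t})$ that fixes $\acl(a_{J_t})$ pointwise and has $\pi(a_s)\subseteq M_{s\cap t}$ for all $s$.
}\end{Definition}

Applying Lemma~\ref{copy} with $J_0=J_t$ and $N_s=M^*_{s\cap t}$, we see that specializations always exist if their values may lie in an enlargement. This gives some familiar facts from XII~\S2 of \cite{Shc}.

\begin{Lemma}\label{TV}
Let $(M_s)$ be a system of models.
\begin{enumerate}
\item A formula over $\acl(M_{J_t})$ that is satisfied by tuples $d_s\in M_s$ is also satisfied by tuples $d'_s\in M_{s\cap t}$.
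\item For $t\in J$, each type over $M_{<t}$ has a unique non-forking extension to $M_{\not\ge t}$.
\item Every enlargement is an s-system.
\item If $(M'_s)$ is another system and $f_s:M_s\to M'_s$ are isomorphisms extending one another, then $\bigcup_sf_s$ is elementary.
\end{enumerate}
\end{Lemma}

\bp For (1), specialize a large enough finite subsystem into an enlargement, and use elementarity. For (2), two non-forking extensions are definable over $\acl(M_{<t})$. If they disagree at a tuple from $M_{\not\ge t}$, then by (1) they disagree at a tuple from $M_{<t}$. For (3), part (1) says that $\tp(M_{\not\ge t}/M_t)$ is finitely satisfiable in $M_{<t}$ when $t\ne\emptyset$. This is a first order property of $(N,(M_s))$, and it implies independence. Finally, (4) follows from (2) by induction on $|J|$.
\endproof

For s-systems we can pull back whole types from an enlargement. The hypothesis of the next lemma is there for the sake of an induction, and becomes vacuous once Theorem~\ref{relstat}(1) is proved.

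\begin{Lemma}\label{sat}
Let $(M_s)$ be an s-system. Assume that Theorem~\ref{relstat}(1) holds in dimension $n$ whenever some member of $J$ has $n$ maximal elements.
\begin{enumerate}
\item If $D\subseteq M_J$ is finite and $y_s\in M_s^*$ for $s\in J$, then there are $y_s'\in M_s$ with $(y'_s)_s\equiv_D(y_s)_s$.
\item Every finite subsystem has a specialization to every ideal.
\end{enumerate}
\end{Lemma}

\bp (1) Call a finite subsystem $c$ {\em tight} if $\tp(c_s/M_{<s})$ is anchored in $c_{<s}$ for all $s$. Choosing anchors from the largest indices downward, we find a tight $c$ with $D\subseteq c_J$. Tightness says that, for each formula $\phi$, the $\phi$-definition of any non-forking extension of $\tp(c_s/c_{<s})$ agrees with $\phi(c_s,\cdot)$ on $M_{<s}$. So $c$ remains tight in $(M^*_s)$. Choose a tight subsystem $b$ of $(M^*_s)$ with $c_sy_s\subseteq b_s$.

We build an elementary map $f$ on $b_J$ that fixes $c_J$ and has $f(b_s)\subseteq M_s$. Suppose $f$ is defined on $b_{J'}$ and fixes $c_{J'}$, where $J'$ is an index set, and let $s$ be minimal in $J\sm J'$. Both $b_{<s}$ and $f(b_{<s})$ are independent from $c_s$ over $c_{<s}$. As $c$ is tight, $f|b_{<s}$ together with the identity on $c_s$ is elementary. By Fact~\ref{smodel}(2), we can extend this map to $b_s$ so that $f(b_s)\subseteq M_s$ and $f(b_s)$ is independent from $f(b_{J'})$ over $c_sf(b_{<s})$. Since $c_s\ind_{c_{<s}}M_{J'}$, we get $f(b_s)\ind_{f(b_{<s})}f(b_{J'})$. By the tightness of $b$ and Lemma~\ref{TV}(2), $\tp(b_s/b_{<s})$ has only one non-forking extension to $b_{J'}$. So $f$ is elementary on $b_{J'}b_s$.

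(2) Specialize $a$ into an enlargement and apply (1) with $D=a_J$. Having the same strong type as $a_J$ over $a_{J_t}$ is expressed by a partial type over $a_J$, so it is preserved.
\endproof

\subsection{Proof of Theorem~\ref{relstat}}

The next lemma resembles the argument by independent copies in \cite{BHHL}. It says that a whole face can be replaced by one specialization. Independent copies are used in a related way in Hrushovski's analysis of algebraic closure over independent systems \cite{Hr}.

\begin{Lemma}\label{square}
Let $(M_s:s\subseteq I)$ be a cube of models and let $F=M_{I\sm k}$. Let $B=\bigcup_{j\in E}M_{I\sm j}$, where $E\subseteq I\sm k$ may be empty. If a finite subsystem $a$ has a specialization $\pi$ to $I\sm k$, then $\tp(a_I/BF)$ is anchored in $B\pi(a_I)$.
\end{Lemma}

\bp For a subsystem $b$, write $b^0=b_{I\sm k}$ and $b^1=\bigcup_{j\in E}b_{I\sm j}$. Put $Z=\acl(a^0a^1)\cap\dcl(BF)$. We have $a_I\ind_{a^0a^1}BF$ and $a^0\subseteq\pi(a_I)$. So by Fact~\ref{isol}(1), it suffices to show that $\tp(a_I/B\pi(a_I))$ implies any given formula $\theta(x,z)\in\tp(a_I/Z)$.

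Choose a finite subsystem $b$ containing $a$ with $z\in\dcl(b^0b^1)$. Put $d=b^1$ and $c=\bigcup_{j\in E}b_{I\sm\{j,k\}}$. Then $b^0\ind_cd$ and $z\in\acl(a^0d)$, so $b^0\ind_{a^0c}dz$. If $z'$ is conjugate to $z$ over $\acl(a^0c)d$, then $dz'$ is also independent from $b^0$ over $a^0c$. Hence $dz'\equiv_{b^0}dz$, and so $z'=z$. We can therefore write
$$z=h(u,d)\quad\hbox{with}\quad u\in\acl(a^0c),$$
where $h$ is a $\emptyset$-definable partial function.

Now pass to an enlargement, and let $B^*$ correspond to $B$. By Lemma~\ref{copy}, we may replace $b$ (together with $u$) by a copy over $\acl(a_I)$ such that $b_s\subseteq M^*_s$ and $b_I\ind_{a_I}\pi(a_I)$. This does not move $z$. As $a_I\ind_{a^0}F$, we have $\pi(a_I)\ind_{a^0}a_I$, and hence $\pi(a_I)\ind_{a^0}b^0$. Also $a_I\ind_{a^0}b^0$. So $\pi$ together with the identity on $\acl(b^0)$ is elementary. By Lemma~\ref{copy} again, this map extends to $b_I$ with $\pi(b_s)\subseteq M^*_{s\sm k}$. In particular $d':=\pi(d)$ lies in $B^*$.

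Let $\psi(v)$ be an algebraic formula over $a^0c$ that holds of $u$, and put
$$\xi(x):=\forall v\,\big[\psi(v)\wedge\theta(\pi(a_I),h(v,d'))\rightarrow\theta(x,h(v,d))\big].$$
The map $\pi$ fixes every solution of $\psi$, so $\theta(a_I,h(v,d))\leftrightarrow\theta(\pi(a_I),h(v,d'))$ holds for each such $v$. Thus $\xi(a_I)$ holds. Taking $v=u$, we also see that $\xi(x)$ implies $\theta(x,z)$. Apart from $\pi(a_I)$, the parameters of $\xi$ are $c,d,d'\in B^*$. By elementarity, there are parameters in $B$ for which $\xi$ has these two properties.
\endproof

We now prove Theorem~\ref{relstat}. Suppose a cube of models has faces $F_1,\dots,F_n$ and possibly one more face $F_0$, and that every finite subsystem can be specialized to each of $F_1,\dots,F_n$. Let $B_0$ be $F_0$, or $\emptyset$ if there is no such face, and let $B_k=B_{k-1}\cup F_k$. By Lemma~\ref{square}, the type over $B_k$ of any tuple from the top is anchored in $B_{k-1}m$ for some finite $m\subseteq F_k$. Apply this for $k=n,\dots,1$, each time adjoining $m$ to the tuple. By Fact~\ref{isol}(4), $\tp(e/B_n)$ is anchored in $B_0m$ for some finite $m\subseteq F_1\cup\dots\cup F_n$. So in each part we need only produce specializations.

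(1) We argue by induction on the dimension, the case $I=\emptyset$ being trivial. Let $a$ be a finite subsystem and $k\in I$. By induction, Lemma~\ref{sat}(2) applies to the boundary, so there is a specialization $\pi$ of $(a_s:s\subsetneq I)$ to $I\sm k$. Since $M_{I\sm k}\sa W$, the face $M_{I\sm k}$ realizes $\stp(a_I/a_{I\sm k})$. By Fact~\ref{smodel}(1), $\pi$ extends to $a_I$.

(2) Put $P_s=M_s\cap\NN$. By superstability and elementarity, $(P_s)$ is a subsystem of $(M_s)$. Let $I'=I\cup\{0\}$, where $0\notin I$, and for $s\subseteq I$ put $M'_s=P_s$ and $M'_{s\cup\{0\}}=M_s$. By Fact~\ref{systems}, this is a cube. Its faces are $F_0=P$ and the faces of $(M_s)$.

Let $a$ be a finite subsystem of $(M'_t)$, let $k\in I$, and put $a^0=a_{I'\sm k}$. Then $c=(a_s:s\subseteq I)$ is a finite subsystem of $(M_s)$ and belongs to $\NN$. By the proof of (1), it has a specialization $\pi$ to $I\sm k$. We may take $\pi\in\NN$, so that $\pi(c_s)\subseteq P_{s\sm k}$. Both $c_I$ and $\pi(c_I)$ are independent from $a^0$ over $c_{I\sm k}$, so $\pi$ together with the identity on $\acl(a^0)$ is elementary. Extend this map to all of $a$ by Lemma~\ref{copy}, with $J_0=\{t:0\notin t\hbox{ or }k\notin t\}$ and $N_t=M^*_{t\sm\{0,k\}}$. Finally, Lemma~\ref{sat}(1) applies to the whole cube $(M_s)$, by (1). Using it with $D=a_{I'}\pi(c_I)$, we move the new values into the models $M_{t\sm\{0,k\}}$. The result is a specialization of $a$ to $I'\sm k$.
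\endproof

\section{Hulls and decompositions}

A {\em hull} of a small set $X$ is a small s-model that contains $X$ and is s-atomic over $X$ (see Section~\ref{appisol}). A {\em star} is an s-system $(M_0;M_1,\dots,M_k)$ of small models indexed by $\emptyset$ and $k\ge2$ singletons. Thus the $M_i$ are independent over $M_0$. A {\em pair} is a star with $k=2$. We use the same letter for a star and for its union.

\subsection{Isolation over systems}

\begin{Lemma}\label{transfer}
Let $(M_s:s\in J)$ be an s-system with $J$ finite.
\begin{enumerate}
\item Suppose $t\notin J$, but all smaller ideals are in $J$. If $b\subseteq M_{<t}$ is finite and $\tp(e/b)\vdash\tp(e/M_{<t})$, then $\tp(e/b)\vdash\tp(e/M_J)$.
\item If $b\subseteq M_J$ is finite and $\tp(e/b)\vdash\tp(e/M_J)$, then $\tp(e/b)\vdash\tp(e/M^*_J)$.
\item If an s-model $W\supseteq M_J$ is s-atomic over $M_J$, then $M_t\sa W$ for all $t\in J$.
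\end{enumerate}
\end{Lemma}

\bp Whether $\tp(e/b)$ decides $\phi(x,d)$ depends only on $\tp(d/b)$. So (1) and (2) follow from parts (2) and (1) of Lemma~\ref{sat}, respectively.

For (3), let $e\in W$, and let $a$ be any finite subsystem with $\tp(e/a_J)\vdash\tp(e/M_J)$. Let $\pi$ be a specialization of $a$ to $t$, and choose $e'\in M_t$ with $e'\pi(a_J)\equiv ea_J$. Since $\tp(e/a_J)\vdash\tp(e/a_J\acl(a_t))$ and $\pi$ fixes $\acl(a_t)$, the tuple $e'$ realizes $\stp(e/a_t)$. As $a_t$ can be taken to contain any finite subset of $M_t$, we are done.
\endproof

\begin{Lemma}\label{ndop}
Suppose $T$ has NDOP, and $W$ is a hull of a pair $(M_0;M_1,M_2)$.
\begin{enumerate}
\item A regular type non-orthogonal to $W$ is non-orthogonal to $M_1$ or to $M_2$.
\item If $M_1M_2\subseteq X\subseteq W$, then $W$ is a-atomic over $X$.
\end{enumerate}
\end{Lemma}

\bp Take an enlargement of the pair, formed from a model $N$ that contains $W$ and, for (1), the domain of the given type $q$. By Lemma~\ref{transfer}(2), $W$ is s-atomic over $M_1^*M_2^*$. So each countable subset of $W$ lies in an a-prime model over $M_1^*M_2^*$.

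(1) The type $q$ is non-orthogonal to a finite subset of $W$. By Fact~\ref{regular}(3), it is non-orthogonal to some $M_i^*$. As $M_i^*\ind_{M_i}N$, it is non-orthogonal to $M_i$.

(2) Suppose $e\in W$ is not a-isolated over $X$. Closing under witnesses, find a countable $X_0\subseteq X$ such that $e\ind_{X_0}X$ and $e$ is not a-isolated over $X_0$. Let $W'\supseteq X_0e$ be a-prime over $M_1^*M_2^*$. By NDOP it is a-minimal, so it is also a-prime over $Y=M_1^*M_2^*X_0$. Hence $e$ is a-isolated over $Y$. But $eX_0\ind_{M_1M_2}M_1^*M_2^*$, so $e\ind_{X_0}Y$. This contradicts Fact~\ref{isol}(3).
\endproof

\subsection{Decompositions}

The constructions in this subsection follow Chapter~XI of \cite{Shc} and \cite{ShB}. We give the proofs because we need the models to be s-atomic.

\begin{Lemma}\label{close}
Let $N$ be an s-model and $A\subseteq N$ small. There is a small $M'\sa N$ that contains $A$ and is a-atomic over $A$. If $M\sa N$ and $M\subseteq A$, then $M'$ is dominated by $A$ over $M$.
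\end{Lemma}

\bp Let $A'\subseteq N$, and let $q$ be a strong type over a finite $c\subseteq A'$ that is realized in $N$. Choose a realization $e\in N$ with $U(e/A')$ least, and a finite $b$ with $c\subseteq b\subseteq A'$ and $e\ind_bA'$. Suppose a realization of $\stp(e/b)$ forked over $b$ with some finite $d\subseteq A'$. Its type over $bde$ would be realized in $N$, contradicting minimality. So $\stp(e/b)\vdash\tp(e/A')$. Iterating this step gives an a-constructible $M'\sa N$.

For domination, let $e\in M'$ and $g\ind_MA$. Choose a finite $a\subseteq A$ with $\stp(e/a)\vdash\tp(e/A)$ and $eg\ind_aA$. By Theorem~\ref{relstat}(1) in dimension one, there is a finite $m\subseteq M$ over which $\tp(ae/M)$ is based and stationary. We may assume that $g\ind_mA$ and $m\subseteq a$. It suffices to show $e\ind_ag$.

Choose $e_1g_1\equiv_{\acl(a)}eg$ with $g_1\ind_ae$, and choose $g'\in M$ realizing $\tp(g/m)$. Both $g_1$ and $g'$ are independent from $ae$ over $m$, so $g'\equiv_{ae}g_1$. If $e$ forked with $g$ over $a$, then some realization of $\stp(e/a)$ would therefore fork with $g'\in A$ over $a$. This contradicts the choice of $a$.
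\endproof

Call an ideal {\em principal} if it has at most one maximal element. The {\em nodes} of a system are its members with principal index. They form a tree with root $M_\emptyset$. An s-system is {\em full} if $M_s$ is a hull of $M_{<s}$ for every non-principal $s$.

\begin{Proposition}\label{full}
\begin{enumerate}
\item Let $(M_s:s\in J)$ be full, with $J$ finite. If an index set $J'\subseteq J$ contains the principal members of $J$, then $M_J$ is s-atomic over $M_{J'}$.
\item Any system of small nodes $M_s\sa N$ extends to a full system of small models $M_s\sa N$, indexed by all ideals.
\item Suppose $T$ has NDOP. Let $N_1$ be the union of a full system of small models indexed by all ideals, and let $N'$ be a proper elementary extension of $N_1$. Then there are a node $M$ and $b\in N'\sm N_1$ such that $\tp(b/N_1)$ is regular, does not fork over $M$, and is orthogonal to the node preceding $M$, if there is one.
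\end{enumerate}
\end{Proposition}

\bp (1) Add the members of $J\sm J'$ in increasing order, using Lemma~\ref{transfer}(1) and the transitivity of s-atomicity.

(2) By induction on $|s|$, let $M_s\sa N$ be a-atomic over $M_{<s}$, as in Lemma~\ref{close}. By Theorem~\ref{relstat}(1) and Fact~\ref{isol}(2), $M_s$ is s-atomic over $M_{<s}$. To check independence, list a finite index set in increasing order, with its principal members first. By Lemma~\ref{transfer}(1), each later $M_s$ is independent over $M_{<s}$ from the models listed before it.

(3) By Fact~\ref{regular}(1), some regular $q\in S(N_1)$ is realized in $N'$. Choose $s$ minimal with $q\not\perp M_s$. Suppose $s$ has distinct maximal elements $\eta,\nu$. By (1), $M_s$ is a hull of the pair $(M_{s\sm\{\eta,\nu\}};M_{s\sm\eta},M_{s\sm\nu})$, so Lemma~\ref{ndop}(1) contradicts minimality. Thus $M_s$ is a node, and Fact~\ref{regular}(2) gives $b$.
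\endproof

\begin{Theorem}\label{decomp}
Suppose $T$ has NDOP. Every s-model $N$ is the union of a full system of small models, indexed by the ideals of a forest of size at most $|N|$. In particular, $N$ is s-atomic over the tree of nodes. If $T$ is shallow, the tree is well-founded, and its rank is bounded by a countable ordinal depending only on $T$.
\end{Theorem}

\bp Start with a small root $M_\emptyset\sa N$. Given a node $M_\eta$, choose a maximal $M_\eta$-independent set of elements $a_\nu\in N$ whose types over $M_\eta$ are regular and orthogonal to the preceding node, if there is one. By Lemma~\ref{close}, choose a small $M_\nu\sa N$ that contains $M_\eta a_\nu$ and is dominated by $a_\nu$ over $M_\eta$. These are the successors of $M_\eta$.

The nodes form a system by Fact~\ref{regular}(4). Extend it by Proposition~\ref{full}(2). The union is $N$, for otherwise Proposition~\ref{full}(3) would contradict the maximality of one of the sets $\{a_\nu\}$. The last sentence follows from Fact~\ref{regular}(5).
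\endproof

We call such a system a {\em decomposition} of $N$.

\begin{Corollary}\label{minimal}
Suppose $T$ has NDOP and $W\subseteq W'$ are hulls of a star $B$. Then $W=W'$, and $W$ is the top of a full cube whose nodes are the models of $B$.
\end{Corollary}

\bp By Lemma~\ref{transfer}(3), the models $M_i$ of $B$ satisfy $M_i\sa W$ and $M_i\sa W'$. Extend $B$ to a full cube inside $W$. If its top is not $W'$, then Proposition~\ref{full}(3) gives $i$ and $b\in W'\sm B$ with $b\ind_{M_i}B$. By Fact~\ref{smodel}(2), the type of $b$ over any finite subset of $B$ is then realized in $M_i$. As $b$ is s-isolated over $B$, this gives $b\in M_i$, a contradiction.
\endproof

\subsection{Existence of hulls}

In this subsection, $\partial$ is the union of an s-system $(M_s:s\in J)$ of small models, where $J$ consists of the proper subsets of a finite set $I$. No top is given.

\begin{Lemma}\label{dense}
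If $e$ is s-isolated over $\partial$, $d\subseteq\partial$ is finite, and $q\in S(ed)$, then $q$ has a realization $f$ such that $ef$ is s-isolated over $\partial$.
\end{Lemma}

\bp Choose $f\models q$ with $U(f/\partial e)$ least. Choose a finite subsystem $a$ with $d\subseteq a_J$, $\tp(e/a_J)\vdash\tp(e/\partial)$, and $f\ind_{a_Je}\partial$. By minimality, every realization of $\tp(ef/a_J)$ is independent from $\partial$ over $a_J$. Put $Z=\acl(a_J)\cap\dcl(\partial)$, and let $\partial^*$ be the union of an enlargement.

\medskip\noindent{\bf Claim.} Every automorphism $\sigma$ fixing $a_J$ pointwise maps $Z$ onto itself.

\medskip
\bp Let $z\in Z$, say $z\in\dcl(b_J)$ for a finite subsystem $b$ containing $a$. By Lemma~\ref{copy}, the system $\sigma(b)$ has a copy over $\acl(a_J)$ inside the enlargement. So $\sigma(z)\in\dcl(\partial^*)$, and by elementarity $\sigma(z)\in\dcl(\partial)$.
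\endproof

Adjoin to the enlargement an $\aleph_1$-saturated top containing $ef$. By Theorem~\ref{relstat}(1), $\tp(ef/\partial^*)$ is anchored in a finite $m\supseteq a_J$. Since $Z\subseteq\acl(m)\cap\dcl(\partial^*)$, it follows that $\tp(ef/m)\vdash\tp(ef/Z)$.

By Lemma~\ref{sat}(1), there is an automorphism $\sigma$ fixing $a_J$ with $\sigma(m)\subseteq\partial$. By the Claim, $\tp(\sigma(ef)/\sigma(m))\vdash\tp(\sigma(ef)/Z)$. All extensions of the latter type to $\partial$ are non-forking, so by Fact~\ref{isol}(1) it has only one. Thus $\sigma(ef)$ is s-isolated over $\partial$. Finally $\sigma(e)\equiv_\partial e$, so we can move $\sigma(e)$ back to $e$ over $\partial$.
\endproof

The next argument is the one used by Knight, Kueker and Shelah to build atomic models of theories of size $\aleph_1$; see \cite{Kn}.

\begin{Proposition}\label{exist}
Let $P$ be countable and s-atomic over $\partial$. Every type $q$ over a finite subset of $\partial P$ has a realization $f$ with $Pf$ s-atomic over $\partial$. Hence, under CH, $P$ is contained in a hull of $\partial$.
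\end{Proposition}

\bp Say $q\in S(cd)$ with $c\subseteq P$ and $d\subseteq\partial$, and list $P$ as $(p_i:i<\omega)$. By Lemma~\ref{dense}, choose $f\models q$ with $cf$ s-isolated over $\partial$. Each $\tp(p_i/\partial cp_{<i})$ is implied by its restriction to a finite set. So Lemma~\ref{dense} lets us choose $p_i'$ recursively, with $cp'_{\le i}\equiv_\partial cp_{\le i}$ and $cfp'_{\le i}$ s-isolated over $\partial$. Now apply an automorphism over $\partial c$ that takes each $p'_i$ to $p_i$.

Under CH, a set of size at most $\aleph_1$ has at most $\aleph_1$ types over its finite subsets. So a continuous chain of $\omega_1$ such steps realizes all of them.
\endproof

\section{The Main Gap}

\begin{Definition}\label{shadow}{\em
Let $W$ be a model and $c\in W$.
\begin{itemize}
\item The {\em shadow} $\Sh_W(c)$ is the set of strong types over $c$, in finitely many variables, that are realized in $W$.
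\item $(W,c)$ and $(W',c')$ have the same {\em shadow type} if some elementary map $\acl(c)\to\acl(c')$ takes $c$ to $c'$ and $\Sh_W(c)$ onto $\Sh_{W'}(c')$.
\item Let $B$ be a star. A type $p\in S(B)$ is {\em wide} if its realizations in hulls of $B$ have more than $2^{\aleph_0}$ shadow types.
\item $T$ is {\em wide} if some star has a wide type, and is {\em narrow} otherwise.
\end{itemize}
}\end{Definition}

If $W\sa W'$, then tuples from $W$ have the same shadows in both models. If every s-model is an a-model, then $T$ is narrow, regardless of OTOP.

\medskip
\centerline{\bf In Sections 5.1 and 5.2 we assume CH and NDOP.}

\subsection{Narrow theories}

In this subsection $T$ is narrow. Fix a pair $B$, and consider countable sets $P\supseteq\acl(c)$ that are s-atomic over $B$. Let $\Pos(P,c)$ be the set of strong types over $c$ having a realization $e$ with $Pe$ s-atomic over $B$. This set can only shrink as $P$ grows, and it contains $\Sh_W(c)$ for every hull $W\supseteq P$ of $B$.

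Say that $P$ {\em decides} $c$ if $\Pos(P',c)=\Pos(P,c)$ for all such $P'\supseteq P$. Call a hull $W$ of $B$ {\em complete} if $\Sh_W(c)=\Pos(P,c)$ whenever $P\subseteq W$ decides $c$. The tree argument in the next proof goes back to \cite{Sh48}.

\begin{Lemma}\label{decide}
\begin{enumerate}
\item If $W$ is a hull of $B$, then each $c\in W$ is decided by some $P\subseteq W$.
\item $B$ has a complete hull.
\end{enumerate}
\end{Lemma}

\bp (1) Suppose first that no set at all decides $c$. Build increasing countable s-atomic sets $P_\eta$, for $\eta\in2^{<\omega_1}$, starting from $\acl(c)$ and taking unions at limits. Given $P_\eta$, choose $P'\supseteq P_\eta$ and $q\in\Pos(P_\eta,c)\sm\Pos(P',c)$. Let $P_{\eta0}$ contain $P_\eta$ and a realization of $q$, and let $P_{\eta1}$ contain $P'$. At each successor also take one step of the construction in Proposition~\ref{exist}, so that every branch yields a hull of $B$.

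The shadows of $c$ in these $2^{\aleph_1}$ hulls are distinct. Since $\acl(c)$ is countable, at most $2^{\aleph_0}=\aleph_1$ of them have any one shadow type. So $\tp(c/B)$ is wide, a contradiction.

Hence some $P$ decides $c$. Being countable and s-atomic over $Bc$, it embeds in $W$ over $Bc$, and its image also decides $c$.

(2) Build a hull as the union of $B$ and a chain $(P_\alpha:\alpha<\omega_1)$, as in Proposition~\ref{exist}. In addition, treat each tuple $c$ and each strong type $q$ over $c$ at some stage $\alpha$ with $\acl(c)\subseteq P_\alpha$, and realize $q$ if $q\in\Pos(P_\alpha,c)$. If a subset $P$ of the resulting hull decides $c$, then $\Pos(P,c)=\Pos(PP_\alpha,c)\subseteq\Pos(P_\alpha,c)$. So every member of $\Pos(P,c)$ is realized.
\endproof

\begin{Proposition}\label{unique}
Let $\partial$ be the union of an s-system $(M_s:s\subsetneq I)$ of small models, where $1,2\in I$. Let $B$ be the pair $(M_{I\sm\{1,2\}};M_{I\sm1},M_{I\sm2})$. If $W$ and $W'$ are hulls of both $\partial$ and $B$, then they are isomorphic over $\partial$.
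\end{Proposition}

\bp Assume first that $W'$ is a complete hull of $B$. By Lemma~\ref{transfer}(3), adjoining $W$ as top gives an s-system. Write $W$ as the union of a continuous chain $(P_\alpha:\alpha<\omega_1)$, where $P_\alpha=W\cap\NN_\alpha$ is as in Theorem~\ref{relstat}(2). By Lemma~\ref{decide}(1), we can arrange that each $c\in P_\alpha$ is decided by a subset of $P_\alpha$.

\medskip\noindent{\bf Claim.} For $e\in W$ and $P=P_\alpha$, there are finite $m\subseteq\partial$ and $c\subseteq P$ such that $e'm\equiv_{\acl(c)}em$ implies $e'\equiv_{\partial P}e$.

\medskip
\bp By Lemma~\ref{ndop}(2), $\stp(e/b)\vdash\tp(e/\partial P)$ for some finite $b\subseteq\partial P$. By Theorem~\ref{relstat}(2), we can choose $m$ and $c$ so that $\tp(e/\partial P)$ is anchored in $Pm$, $b\subseteq cm$, and $em\ind_cP$. Given $e'$, take $e''\equiv_{\acl(cm)}e'$ with $e''\ind_{cm}\partial P$. Then $e''m\ind_cP$, so $e''m\equiv_Pem$, and so $e''\equiv_{\partial P}e$. It follows that $\stp(e''/b)\vdash\tp(e''/\partial P)$. Hence $e'\equiv_{\partial P}e''$.
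\endproof

We construct an elementary map $f:W\to W'$ over $\partial$, defining it on $P_\alpha$ by induction on $\alpha$. The countable s-atomic set $P_0$ embeds in $W'$ over $\partial$, and at limits we take unions.

Suppose $f$ is defined on $\partial P_\alpha$. If $c\in P_\alpha$ is decided by $Q\subseteq P_\alpha$, then $f(Q)$ decides $f(c)$. As $W'$ is complete,
$$f(\Sh_W(c))\subseteq\Pos(f(Q),f(c))=\Sh_{W'}(f(c)).\eqno(*)$$
List $P_{\alpha+1}$ as $(e_i:i<\omega)$, and suppose $f$ has been extended to $e_{<i}$. Apply the Claim to $e_{\le i}$ and $P_\alpha$, obtaining $m$ and $c$. By $(*)$, the image of $\stp(e_{\le i}m/c)$ is realized in $W'$. By Fact~\ref{smodel}(1), it has a realization of the form $f(e_{<i})e'm$ with $e'\in W'$. By the Claim, putting $f(e_i)=e'$ keeps $f$ elementary. This completes the construction. Now $f(W)\subseteq W'$ are hulls of $B$, so $f$ is onto by Corollary~\ref{minimal}.

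Apply what we have proved with $\partial=B$ and the hull given by Lemma~\ref{decide}(2). It shows that every hull of $B$ is isomorphic over $B$ to a complete one, and hence is complete. So the assumption on $W'$ always holds.
\endproof

\begin{Theorem}\label{narrow}
Suppose $T$ is narrow, and let $(M_s)$ and $(M'_s)$ be decompositions of $N$ and $N'$, indexed by the same forest. Any family of isomorphisms between corresponding nodes, extending one another, extends to an isomorphism $N\cong N'$.
\end{Theorem}

\bp We define isomorphisms $f_s:M_s\to M_s'$, extending one another, by induction on $|s|$. Let $s$ be non-principal. By Lemma~\ref{TV}(4), the union of the $f_t$ for $t\subsetneq s$ is elementary, so we may identify $M_{<s}$ with $M'_{<s}$. By Proposition~\ref{full}(1), $M_s$ and $M'_s$ are hulls both of this boundary and of the pair formed by two of its faces. Proposition~\ref{unique} now gives $f_s$. The union of all the $f_s$ is the required isomorphism.
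\endproof

\subsection{Wide theories}

The plan is to place one hull over the increasing tuples of a linear order and another over the decreasing ones. A hull is not canonical as a subset of a larger model, so we must make sure that the distinguishing shadow does not appear over a decreasing tuple by accident. This is the reason for minimizing the rank.

\begin{Theorem}\label{wide}
If $T$ is wide, then $I_s(\lambda,T)=2^\lambda$ for all $\lambda\ge\aleph_2$.
\end{Theorem}

\bp Choose a star $B=(M_0;M_1,\dots,M_k)$ and a wide $p\in S(B)$, with $U(p)$ least among all wide types over all stars. Fix a hull $W^-$ of $B$. Call a star {\em auxiliary} if it has the form $(M_0;W^-,N_1,\dots,N_r)$, where $r\ge1$ and each $N_j$ is isomorphic over $M_0$ to one of $M_1,\dots,M_k$. Let $\Sigma$ consist of the shadow types of
\begin{itemize}
\item tuples in $W^-$, and
\item tuples $x$ in hulls of auxiliary stars $B'$ such that $U(x/B')<U(p)$.
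\end{itemize}
Up to isomorphism there are countably many auxiliary stars. Each has at most $\aleph_1$ s-isolated types, and those of rank less than $U(p)$ are not wide. So $|\Sigma|\le\aleph_1$.

Hence there are a hull $W^+$ of $B$ and $c\in W^+$ realizing $p$ whose shadow type $\sigma$ is not in $\Sigma$. Choose finite $b_i\subseteq M_i$ with $\tp(c/b_1\dots b_k)\vdash p$. By Corollary~\ref{minimal}, $W^+$ and $W^-$ are the tops of full cubes whose nodes are the models of $B$.

A {\em word} is a finite linear order whose points are coloured by $1,\dots,k$. By induction on length, we attach to each word $F$ a full cube indexed by the subsets of $F$, with top $W_F$. We also fix identifications of its part below each $s\subseteq F$ with the cube of the word $s$, compatible with one another. Words are rigid, so this can be done on isomorphism types.

If the colours strictly increase along $F$, use the corresponding part of the cube of $W^+$. If they strictly decrease, use that of $W^-$. These rules agree on words of length at most one. For any other $F$, place copies of the $W_s$ $(s\subsetneq F)$ in increasing order, each independent over its own boundary from the earlier ones. This is possible by Lemma~\ref{TV}(4). Let $W_F$ be a hull of their union, using Proposition~\ref{exist}. The result is an s-system by Lemma~\ref{transfer}(3).

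Now let $L$ be a coloured linear order without endpoints in which every colour is dense. Let $N_L$ be the direct limit of the $W_F$, for finite $F\subseteq L$. It is an s-model, and each $W_F\sa N_L$. For $v\in L$ of colour $i$, let $b_v$ be the copy of $b_i$ in $W_{\{v\}}$. Define a relation on s-models by letting $\rho(y_1,\dots,y_k)$ hold if
$$\hbox{some $x$ of shadow type $\sigma$ satisfies } xy_1\dots y_k\equiv cb_1\dots b_k.$$
Isomorphisms preserve $\rho$. So does the map $W_F\to N_L$ induced by any embedding $F\to L$ of coloured orders. Indeed, a witness $x$ lies in some $W_{F'}$ with $F'\supseteq F$ finite, the embedding extends to $F'$ by density, and shadows can be computed in $W_{F'}$. The same argument applies to the inverse map.

\medskip\noindent{\bf Claim.} Let $v_i\in L$ have colour $i$. Then $\rho(b_{v_1},\dots,b_{v_k})$ holds if $v_1<\dots<v_k$, and fails if $v_1>\dots>v_k$.

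\medskip
\bp Put $v=\{v_1,\dots,v_k\}$ and $b=b_{v_1}\dots b_{v_k}$. In the first case $W_v$ is a copy of $W^+$, and the copy of $c$ is a witness.

In the second case $W_v$ is a copy of $W^-$. Suppose $x\in W_F$ is a witness, where $F\supseteq v$. As $\sigma\notin\Sigma$, we have $x\notin W_v$, so $F\ne v$. The models $W_v$ and $W_{\{u\}}$, for $u\in F\sm v$, form an auxiliary star $B'$ over $M_0$. By Proposition~\ref{full}(1), $W_F$ is a hull of $B'$. Using $\sigma\notin\Sigma$ again, we get $U(x/B')\ge U(p)=U(x/b)$, so $x\ind_bB'$.

Choose a finite $b'$ with $b\subseteq b'\subseteq B'$ and $\tp(x/b')\vdash\tp(x/B')$. Since $W_v\sa W_F$, Fact~\ref{smodel}(2) gives $x'\in W_v$ with $x'\equiv_{\acl(b)}x$ and $x'\ind_bb'$. Then $x'\equiv_{B'}x$ and $x'\in B'$. So $x=x'\in W_v$, a contradiction.
\endproof

The truth of $\rho(b_{v_1},\dots,b_{v_k})$ depends only on the relative order of the $v_l$. By the Claim, there is an ordering in which exchanging two adjacent points $v_i,v_j$ changes the truth value.

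Let $Q$ be a countable order without endpoints in which every colour is dense. Given a linear order $D$ of size $\lambda$, let $L=Q+(D\times Q)+Q$, where $D\times Q$ is ordered lexicographically. Place the $v_l$ with $l\ne i,j$ in the two outer copies of $Q$, according to the ordering just found. Fix $q_i,q_j\in Q$ of colours $i,j$. For $t\in D$, let $a_t=(b_{v_1},\dots,b_{v_k})$ with $v_i=(t,q_i)$ and $v_j=(t,q_j)$.

Let $\phi(\bar y,\bar z)$ say that $\rho$ holds of $\bar y$ with its $j$th entry replaced by $z_j$. Replacing $\phi$ by its negation if necessary, we have for $s\ne t$ that $\phi(a_s,a_t)$ holds if and only if $s<t$. Any tuple $a$ from $N_L$ lies in some $W_F$, and only finitely many blocks $\{t\}\times Q$ meet $F$. If no block with index in $[s,t]$ meets $F$, then the invariance of $\rho$ gives $\phi(a_s,a)\leftrightarrow\phi(a_t,a)$ and $\phi(a,a_s)\leftrightarrow\phi(a,a_t)$.

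By Fact~\ref{FS}, there are $2^\lambda$ non-isomorphic structures $(N_L,\phi)$, each of size $\lambda$. Every isomorphism between the models $N_L$ preserves $\phi$, so there are $2^\lambda$ non-isomorphic $N_L$.
\endproof

\subsection{The main theorem}

\begin{Theorem}\label{main}
Assume CH, and let $T$ be any countable complete theory.
\begin{enumerate}
\item If $T$ is superstable, NDOP, shallow and narrow, then each $\aleph_0$-saturated model is determined up to isomorphism by a well-founded tree of submodels of size at most $\aleph_1$, and $I_s(\aleph_\alpha,T)<\beth_{\omega_1}(|\alpha|+\aleph_0)$ for all $\alpha$.
\item Otherwise, $I_s(\lambda,T)=2^\lambda$ for all $\lambda\ge\aleph_2$.
\end{enumerate}
\end{Theorem}

\bp Part (2) follows from Fact~\ref{many} and Theorem~\ref{wide}.

For (1), Theorems~\ref{decomp} and~\ref{narrow} show that each s-model is determined by a tree of small models, of rank at most some fixed $\delta<\omega_1$. Put $\mu=|\alpha|+2^{\aleph_1}$. A small model has at most $2^{\aleph_1}$ small extensions, up to isomorphism over it. A tree is determined over its root by how many times each isomorphism type occurs among the subtrees starting at the successors of the root. By induction on $\beta$, there are therefore at most $\beth_{\beta+1}(\mu)$ trees of rank at most $\beta$ and size at most $\aleph_\alpha$ over a given root. There are at most $2^{\aleph_1}$ possible roots. So $I_s(\aleph_\alpha,T)\le\beth_{\delta+1}(\mu)<\beth_{\omega_1}(|\alpha|+\aleph_0)$.
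\endproof

In particular, under CH the theory of Example~\ref{ex} is wide, so narrowness cannot be dropped from (1).

\appendix
\section{Appendix}

We collect here the background used above. General references are \cite{Shc} and \cite{Pillay}. Except in Section~\ref{appmany}, $T$ is superstable. An {\em a-model} is a model realizing all strong types over its finite subsets.

\subsection{Saturation and isolation}\label{appisol}

\begin{Fact}\label{smodel}
Let $M$ be an s-model and $A\subseteq M$ finite.
\begin{enumerate}
\item If $a,a',b\in M$ and $a'\equiv_{\acl(A)}a$, then $a'b'\equiv_{\acl(A)}ab$ for some $b'\in M$.
\item If $a\in M$ and $X$ is finite, then $M$ contains a realization of $\stp(a/A)$ that is independent from $X$ over $A$. If $M$ is $\aleph_1$-saturated, this holds for all $a\in\C$ and all countable $X$.
\end{enumerate}
\end{Fact}

\bp The condition $x\equiv_{\acl(A)}a$ is a partial type over $Aa$. This gives (1). It also gives a Morley sequence in $\stp(a/A)$ inside $M$, of length $\omega$ or $\omega_1$ respectively. By superstability, some member of the sequence is independent from $X$ over $A$.
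\endproof

A tuple $e$ is {\em s-isolated} over $X$ if $\tp(e/b)\vdash\tp(e/X)$ for some finite $b\subseteq X$. It is {\em a-isolated} if $\stp(e/b)\vdash\tp(e/X)$ for some such $b$. A set is {\em s-atomic} or {\em a-atomic} over $X$ if all its finite tuples are isolated in the corresponding sense.

These are the notions ${\bf F}^s_{\aleph_0}$ and ${\bf F}^a_{\aleph_0}$ of Chapter~IV of \cite{Shc}. Both are transitive, and a-constructible sets and a-prime models are a-atomic. A set that is s-atomic over $X$ remains so when we add algebraic elements to it, or add finitely many of its elements to $X$. A countable set that is s-atomic over $X$ embeds over $X$ in every s-model containing $X$.

\begin{Fact}\label{isol}
\begin{enumerate}
\item If $A\subseteq X$ and $Z=\acl(A)\cap\dcl(X)$, then each type over $Z$ has a unique non-forking extension to $\dcl(X)$.
\item If $b\subseteq Y\subseteq X$, $\stp(e/b)\vdash\tp(e/X)$, and $\tp(e/X)$ is anchored in $Y$, then $\tp(e/Y)\vdash\tp(e/X)$.
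\item If $X\subseteq Y$, $e\ind_XY$, and $e$ is a-isolated over $Y$, then $e$ is a-isolated over $X$.
\item Let $X_0\subseteq X_1\subseteq X_2$. If $\tp(e/X_2)$ is anchored in $X_1m$ and $\tp(em/X_1)$ is anchored in $X_0m'$, then $\tp(e/X_2)$ is anchored in $X_0mm'$.
\end{enumerate}
\end{Fact}

\bp (1) By Galois theory, every elementary permutation of $\acl(A)$ over $Z$ extends to an automorphism fixing $X$.

(2) Given $e'\equiv_Ye$, take $e''\equiv_{\acl(Y)}e'$ with $e''\ind_YX$. Then $e''\equiv_Xe$, so $\stp(e''/b)\vdash\tp(e''/X)$, and so $e'\equiv_Xe''$.

(3) Say $\stp(e/d)\vdash\tp(e/Y)$, and choose a finite $b\subseteq X$ with $ed\ind_bX$. Given $e'\equiv_{\acl(b)}e$, take $e''\equiv_{\acl(X)}e'$ with $e''\ind_Xd$. Both $e$ and $e''$ are independent from $d$ over $b$, so $e''\equiv_Ye$. Hence $e'\equiv_Xe$.

(4) If $e'$ realizes a non-forking extension of $\tp(e/X_0mm')$ to $X_2$, then $e'm\ind_{X_0m'}X_1$. So $e'm\equiv_{X_1}em$, and hence $e'\equiv_{X_2}e$.
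\endproof

\subsection{Systems and regular types}

The next fact is forking calculus; compare XII~\S2 of \cite{Shc}.

\begin{Fact}\label{systems}
Let $J$ be a finite index set, and let $J_1,J_2\subseteq J$ be index sets.
\begin{enumerate}
\item An increasing family $(A_s)$ is a system if and only if, in some enumeration of $J$ compatible with inclusion, each $A_s$ is independent over $A_{<s}$ from the earlier sets. In that case $A_{J_1}\ind_{A_{J_1\cap J_2}}A_{J_2}$.
\item A subsystem $a$ of a system $(A_s)$ is itself a system. It satisfies $a_J\ind_{a_{J_1}}A_{J_1}$ and $A_s\ind_{a_sA_{<s}}a_JA_{\not\ge s}$.
\item Any tuples $d_s\in A_s$ lie in the corresponding sets of a finite subsystem.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{regular}
\begin{enumerate}
\item {\rm(\cite{Pillay}, 8.3.2)} Every proper elementary extension of a model $M$ realizes a regular type over $M$.
\item {\rm(\cite{Pillay}, 8.3.6)} Let $M\preceq M'\preceq N$, where $M$ is an s-model, and hence an na-substructure of $N$. If $a\in N$ and $\tp(a/M')$ is regular and non-orthogonal to $M$, then some $b\in N$ forks with $a$ over $M'$ and has a regular type over $M'$ that does not fork over $M$.
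\item {\rm(\cite{Shc}, X~\S2)} Assume NDOP, and let $M_1,M_2$ be a-models independent over a common a-submodel. Then the a-prime model over $M_1M_2$ is a-minimal, and every regular type non-orthogonal to it is non-orthogonal to $M_1$ or to $M_2$.
\item {\rm(\cite{Shc}, Chapters X--XI; \cite{HM})} Consider an increasing tree of models of height at most $\omega$. Suppose the successors of each node are independent over it, and their types over it are orthogonal to its predecessor. Then the tree is a system.
\item {\rm(\cite{Shc}, X~\S4)} If $T$ is NDOP and shallow, the depths of regular types are bounded by a countable ordinal. If $\tp(a/M)$ is regular, $M'$ is dominated by $a$ over $M$, and $q\in S(M')$ is regular and orthogonal to $M$, then $q$ has smaller depth than $\tp(a/M)$.
\end{enumerate}
\end{Fact}

\subsection{Many models}\label{appmany}

\begin{Fact}\label{many}
If $T$ is unsuperstable, has DOP, or is deep, then $I_s(\lambda,T)=2^\lambda$ for all $\lambda>2^{\aleph_0}$.
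\end{Fact}

\bp In the last two cases there are already $2^\lambda$ a-models, by \cite{Sh131} or Chapter~X of \cite{Shc}. In the first case, Chapter~VIII of \cite{Shc} gives $2^\lambda$ non-isomorphic reducts of models of any $T_1\supseteq T$ with $|T_1|<\lambda$. For each type $p(x,y)$ over $\emptyset$, generated by a decreasing sequence of formulas $\phi_n$, put into $T_1$ a function symbol $f_p$ and the axioms $\forall y\,[\exists x\,\phi_n(x,y)\to\phi_n(f_p(y),y)]$. Any $\aleph_1$-saturated model of $T$ expands to a model of $T_1$, and all reducts of models of $T_1$ are $\aleph_0$-saturated.
\endproof

The last fact is due to Shelah. We use it in the form given in Definition~3.1 and Proposition~3.14 of \cite{FS}.

\begin{Fact}\label{FS}
Let $\lambda\ge\aleph_2$, let $\mathbb K$ be a class of structures of size $\lambda$ in a countable language, and let $\phi(\bar y,\bar z)$ be a formula with $\bar y,\bar z$ of the same finite length. Suppose that for each linear order $D$ of size $\lambda$, some $N\in\mathbb K$ contains tuples $a_t$ $(t\in D)$ such that:
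\begin{enumerate}
\item $\phi(a_s,a_t)\wedge\neg\phi(a_t,a_s)$ holds whenever $s<t$; and
\item for each tuple $a$ there is a countable $D_a\subseteq D$ such that $\phi(a_s,a)\leftrightarrow\phi(a_t,a)$ and $\phi(a,a_s)\leftrightarrow\phi(a,a_t)$ hold whenever $s\le t$ and $[s,t]\cap D_a=\emptyset$.
\end{enumerate}
Then $\mathbb K$ contains $2^\lambda$ pairwise non-isomorphic structures.
\end{Fact}

\end{document}
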